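\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inp}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{The exact modulus of stability in the (B)-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be an even $1$-log-concave measure on $\R^n$ whose covariance matrix $\Sigma$ has eigenvalues $\sigma_i$, and let $\delta$ be its deficit in the infinitesimal (B)-inequality. Putterman proved that $\sum_i \min(\sigma_i,1-\sigma_i)\le C\delta$ when $\delta$ is below a universal constant. We replace $C\delta$ by the best possible function of $\delta$. This function is explicit, does not depend on $n$, and equals $\delta+(\frac\pi2-1)\delta^2+O(\delta^3)$. The only extremizers are the Gaussian measures weighted by $e^{-a|\inp{x}{\theta}|}$. For the strong (B)-inequality in the direction of a symmetric matrix $A$, we show without any smallness assumption that the deficit is at least $\frac23\Tr(A\Sigma A(I-\Sigma))$. This is optimal within a factor of $3$ for every pair $(A,\Sigma)$. The constant $\frac23$ cannot be replaced by $1$.
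\end{abstract}

\maketitle

\section{Introduction}

Write $\gamma=\gamma_n$ for the standard Gaussian measure on $\R^n$. The strong (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} says that $t\mapsto\gamma(e^{tA}K)$ is log-concave whenever $K$ is an origin-symmetric convex set and $A$ is a symmetric matrix. The case $A=I$ is called the (B)-theorem. The underlying spectral inequality goes back to Brascamp and Lieb; see \cite{CLR} for the history.

The first stability estimates are due to Herscovici, Livshyts, Rotem and Volberg \cite{HLRV}. They showed that near-equality forces the inradius of $K$ to be very small or very large, with bounds depending on $n$. Putterman \cite{P} then obtained dimension-free estimates in terms of the covariance matrix. These are the estimates that we sharpen.

\subsection{The spectral reduction}
A probability measure $\mu$ on $\R^n$ is \emph{$1$-log-concave} if it has a log-concave density with respect to $\gamma$. Its covariance matrix then satisfies $0<\Sigma\le I$. For even $\mu$, define
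\[
\delta_A(\mu)=2\,\E_\mu|Ax|^2-\Var_\mu\inp{Ax}{x},\qquad \delta(\mu)=\delta_I(\mu).
\]
Let $\phi$ be an even log-concave function, such as $1_K$, and let $\mu_t$ be the probability measure proportional to $\phi(e^{-tA}x)\,d\gamma(x)$. Then
\[
\frac{d^2}{dt^2}\log\int\phi(e^{-tA}x)\,d\gamma(x)=-\delta_A(\mu_t).
\]
Hence, if midpoint log-concavity on $[t_0,t_1]$ is an equality up to a factor $1+\eta$, then $\delta_A(\mu_t)\le 8\eta/(t_1-t_0)^2$ for some $t\in[t_0,t_1]$. Stability thus amounts to bounding $\delta_A$ from below.

Let $\sigma_1,\dots,\sigma_n$ be the eigenvalues of $\Sigma$, and set
\[
d(\mu)=\sum_{i=1}^n\min(\sigma_i,1-\sigma_i).
\]
Note that $\Tr(\Sigma(I-\Sigma))\le d(\mu)\le 2\Tr(\Sigma(I-\Sigma))$. The two main results of \cite{P} read as follows.

\begin{theorem}[Putterman]\label{thm:P}
There are universal constants $c,C>0$ such that every even $1$-log-concave $\mu$ with $\delta(\mu)<c$ satisfies $d(\mu)\le C\delta(\mu)$. Moreover, for every even $1$-log-concave $\mu$ and every symmetric $A$,
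\[
\Tr\big(A^2\Sigma(I-\Sigma)^2\big)\le 11\,\delta_A(\mu).
\]
\end{theorem}

The recent bound $\Var_\mu\inp{Ax}{x}\le 8\Tr(A\Sigma A\Sigma)$ for centered log-concave measures, due to Chen and Klartag \cite{CK} and Letwin \cite{Le}, also controls $\delta_A$ when $\Sigma$ is small. It gives no information on the deficit when $\Sigma$ is close to $I$, which is where the extremal behavior occurs.

\subsection{Our results}
For $a\ge0$, let $\nu_a$ be the probability measure on $\R$ with density proportional to $e^{-a|t|-t^2/2}$, and let $1-\eps_a$ be its variance. The map $a\mapsto\eps_a$ is an increasing bijection from $[0,\infty)$ to $[0,1)$. Define $\Psi$ by
\begin{equation}\label{eq:Psi}
\Psi(\eps_a)=\delta(\nu_a)=\eps_a(1+\eps_a)-a^2(1-\eps_a).
\end{equation}
Since $\eps_a=\sqrt{2/\pi}\,a+O(a^2)$ is analytic in $a$, the function $\Psi$ is analytic near $0$, and
\[
\Psi(\eps)=\eps-\Big(\frac\pi2-1\Big)\eps^2+O(\eps^3).
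\]
Our main result gives the first part of Theorem \ref{thm:P} its optimal form.

\begin{theorem}\label{thm:exact}
There is a universal constant $\delta_0>0$ such that, for every $n$ and every even $1$-log-concave measure $\mu$ on $\R^n$ with $\delta(\mu)\le\delta_0$,
\[
\Psi\big(d(\mu)\big)\le\delta(\mu).
\]
Equality holds if and only if $\mu$ is a rotation of $\nu_a\otimes\gamma_{n-1}$ with $\eps_a\le\frac12$. In particular, with $\delta=\delta(\mu)$ and a universal constant $C$,
\[
\Tr(\Sigma(I-\Sigma))\le d(\mu)\le\delta+\Big(\frac\pi2-1\Big)\delta^2+C\delta^3 .
\]
\end{theorem}

As a dimension-free bound, this is optimal even for restrictions of $\gamma$ to convex bodies. Indeed, take
\[
K=\{(t,y)\in\R\times\R^k:\ |y|\le\eta(1-a|t|/k)\}
\]
and let $\eta\to0$ and then $k\to\infty$. The values of $d$ and $\delta$ converge to those of $\nu_a$.

Our second result improves the rate in the second part of Theorem \ref{thm:P}.

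\begin{theorem}\label{thm:strong}
For every even $1$-log-concave measure $\mu$ and every symmetric matrix $A$,
\begin{equation}\label{eq:strong}
\Tr\big(A\Sigma A(I-\Sigma)\big)\le\tfrac32\,\delta_A(\mu).
\end{equation}
The constant $\frac32$ cannot be replaced by $1.09$, even for $A=I$.
\end{theorem}

The left side of \eqref{eq:strong} equals
\[
\Tr\big(A^2\Sigma(I-\Sigma)\big)+\tfrac12\norm{A\Sigma-\Sigma A}_{HS}^2 .
\]
So $(I-\Sigma)^2$ is replaced by $I-\Sigma$ for every $A$, and the commutator is controlled as well. The Gaussian measure with covariance $\Sigma$ has $\delta_A=2\Tr(A\Sigma A(I-\Sigma))$. Theorem \ref{thm:strong} therefore determines the least possible deficit, for every $A$ and $\Sigma$, within a factor of $3$.

\begin{remark}
Two numerical questions remain open. Our proof of Theorem \ref{thm:exact} uses compactness and gives no explicit $\delta_0$. The best constant in \eqref{eq:strong} lies between $1.09$ and $1.5$, and we do not determine it.
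\end{remark}

\subsection{Outline of the proof}
After the preliminaries in \S\ref{sec:prelim}, we prove Theorem \ref{thm:strong} in \S\ref{sec:strong}. As in \cite{HLRV,P}, we start from Bochner's formula. The gain comes from a version of Klartag's improved Lichnerowicz inequality \cite{K} that holds as an inequality between quadratic forms on all odd functions.

The core of Theorem \ref{thm:exact} is the case where $\Tr(I-\Sigma)$ is small, which is treated in \S\ref{sec:large}. We first show that a measure violating the theorem must be close to $\nu_a\otimes\gamma_{n-1}$. We then show that near this measure the deficit grows linearly in a suitable distance, while all errors are of lower order. In \S\ref{sec:small} we show that directions of small variance are more costly, which finishes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations}
The letters $c,C$ denote positive universal constants, and $c_R,C_R$ may depend on $R$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm. We write $\E$ for integration against $\mu$. For scalar or vector-valued functions in $H^1=H^1(\mu)$, put
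\[
(y,z)=\E\big[\inp yz+\inp{\nabla y}{\nabla z}\big],\qquad \norm y^2=(y,y).
\]
Finally, $\eps(\mu)=\Tr(I-\Sigma)$ and $m=\sqrt{2/\pi}$.

\subsection*{$1$-log-concave measures}
Write $d\mu=Z^{-1}e^{-W}d\gamma$ with $W$ even and convex and $W(0)=0$. Call $\mu$ \emph{regular} if $W$ is smooth with bounded Hessian. Mollified Moreau envelopes of $W$ give regular measures whose moments converge to those of $\mu$. It therefore suffices to prove inequalities between moments for regular measures. By Pr\'ekopa's theorem, marginals of $\mu$ are again $1$-log-concave.

The measure $\mu$ satisfies $\Var g\le\E|\nabla g|^2$, and $\Var g\le\frac12\E|\nabla g|^2$ if $g$ is even \cite{CFM}. It also satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(g^2)\le2\E|\nabla g|^2$ \cite{BGL}. Combining this with $\E[g^2f]\le \operatorname{Ent}(g^2)+\E g^2\log\E e^f$ for $f=1_B\log(1/\mu(B))$ gives
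\begin{equation}\label{eq:smallset}
\E[1_Bg^2]\le \frac{2\norm g^2}{\log(1/\mu(B))}.
\end{equation}

For regular $\mu$, let $L=-\Delta+\inp{x+\nabla W}{\nabla}$ and $\cW(y,z)=\E\inp{\nabla^2W\,y}{z}$. For $g\in H^1$, the field $Y_g=\nabla L^{-1}(g-\E g)$ lies in $H^1$ and satisfies
\begin{equation}\label{eq:HS}
\Cov(g,f)=\E\inp{Y_g}{\nabla f},\qquad (Y_g,y)+\cW(Y_g,y)=\E\inp{\nabla g}{y}
\end{equation}
for all functions $f$ and vector fields $y$ in $H^1$. This is the Helffer--Sj\"ostrand representation \cite{HS}. It follows from $\nabla L=(L+I+\nabla^2W)\nabla$ and contains Bochner's formula $\Var g=\norm{Y_g}^2+\cW(Y_g,Y_g)$. With $v=Y_{\inp{Ax}{x}}$ it gives $\Var\inp{Ax}x=4\E\inp{Ax}v-\norm v^2-\cW(v,v)$, that is,
\begin{equation}\label{eq:deficit}
\delta_A(\mu)=\E\big[|\nabla v|^2-|v|^2+2|Ax-v|^2\big]+\cW(v,v).
\end{equation}

Let $Z(\lambda),\eps(\lambda),\delta(\lambda)$ be the quantities associated with the potential $W(\lambda x)$. Changing variables and differentiating gives
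\begin{equation}\label{eq:dilation}
\lambda(\log Z)'(\lambda)=-\eps(\lambda),\qquad \lambda\eps'(\lambda)=\delta(\lambda).
\end{equation}
If $W$ is a norm, then $Z(\lambda)=\int e^{-\lambda W}d\gamma$, so
\begin{equation}\label{eq:norm}
\eps(\mu)=\E W,\qquad\delta(\mu)=\E W-\Var W .
\end{equation}
This proves the formula in \eqref{eq:Psi}.

The next lemma is a standard consequence of equality in Pr\'ekopa's theorem.

\begin{lemma}\label{lem:split}
Let $(T,Y)\in\R\times\R^k$ have an even density $q$ such that $\psi=e^{t^2/2}q(t,y)$ is log-concave. If $\E T^2=1$ and $\E[TY]=0$, then $T$ is standard Gaussian and independent of $Y$.
\end{lemma}

\begin{proof}
Take $\psi$ upper semicontinuous. The function $\int\psi(t,y)\,dy$ is even and log-concave, hence nonincreasing in $|t|$. As $\E T^2=1$, it is constant. So $\psi$ is not integrable, and the closed symmetric convex set $\{\psi\ge\psi(0)/e\}$ is unbounded. This set contains a line, and $\psi$ is invariant under translations along it. The line is not contained in $\{t=0\}$, because $q$ is integrable. Thus $\psi(t,y)=\psi(0,y-tb)$ for some vector $b$, and $b=\E[TY]=0$.
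\end{proof}

\subsection*{Two Gaussian estimates}
Let $T_\tau u(x)=\int u(\tau x+\sqrt{1-\tau^2}\,y)\,d\gamma(y)$ be the Ornstein--Uhlenbeck operator. Let $\norm\cdot_*$ be the norm dual to that of $H^1(\gamma)$. Expansion in Hermite polynomials shows that $\norm{\nabla N}_*^2=\Var_\gamma N$.

\begin{lemma}\label{lem:kahane}
If $N$ is even, convex and $b$-Lipschitz, then
\[
\Var_\gamma N\le\Big(\frac\pi2-1\Big)\,m\,b\int\inp{\nabla N}{x}\,d\gamma .
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $N$ is smooth with bounded Hessian. Since $N$ is even and $k(k-1)\int_0^1(1-\tau)\tau^{k-2}d\tau=1$ for $k\ge2$, the Hermite expansion gives
\[
\Var_\gamma N=\int_0^1(1-\tau)\int\Tr\big(\nabla^2N\cdot T_\tau\nabla^2N\big)\,d\gamma\,d\tau .
\]
One integration by parts gives $T_\tau\partial_\theta^2N\le mb/\sqrt{1-\tau^2}$ for every unit vector $\theta$. Now use $\nabla^2N\ge0$, the identity $\int\Delta N\,d\gamma=\int\inp{\nabla N}x\,d\gamma$, and $\int_0^1(1-\tau)(1-\tau^2)^{-1/2}d\tau=\frac\pi2-1$.
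\end{proof}

For norms, Lemma \ref{lem:kahane} recovers the sharp comparison of the first two Gaussian moments, which is known from the S-inequality of Lata{\l}a and Oleszkiewicz \cite{LO}.

\begin{lemma}\label{lem:transfer}
Let $\mu$ be regular, and suppose that $|\nabla W|\le a+p$ for a constant $a\ge0$ and a function $p\ge0$. If $u$ is scalar or vector-valued and $|u|\le b$, then for $\zeta\in H^1(\mu)$,
\[
|\E\inp u\zeta|\le Z^{-1/2}(1+a)\norm u_*\norm\zeta+b\,\E[p|\zeta|].
\]
\end{lemma}

\begin{proof}
The function $y=\int_0^1T_\tau u\,d\tau$ solves $-\Delta y+(\nabla y)x+y=u$, and $\norm y_{H^1(\gamma)}=\norm u_*$. Bessel's inequality gives $|\nabla T_\tau u|\le b\tau/\sqrt{1-\tau^2}$, so $|\nabla y|\le b$. Testing the equation against $\zeta e^{-W}$ gives
\[
\E\inp u\zeta=(y,\zeta)-\E\inp{(\nabla y)\nabla W}{\zeta}.
\]
The claim follows because $\mu\le Z^{-1}\gamma$.
\end{proof}

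\section{The stability estimate for the strong (B)-theorem}\label{sec:strong}

Let $\mu$ be regular, and choose coordinates in which $\Sigma$ is diagonal. The following lemma combines Klartag's argument \cite{K} with the use of the even spectral gap on derivatives of odd functions, as in Barthe and Klartag \cite{BK}.

\begin{lemma}\label{lem:odd}
Let $g\in H^1$ be odd. Write $g=\sum_j\beta_jx_j+g^\perp$, with $g^\perp$ orthogonal in $L^2(\mu)$ to linear functions. Then
\[
\E|\nabla g|^2\ge\sum_j\frac{3\sigma_j\beta_j^2}{1+2\sigma_j}+3\,\E(g^\perp)^2 .
\]
\end{lemma}

\begin{proof}
Let $f\in H^1$ be odd. Then $Y_f$ is even and $\E Y_f=\E[xf]$. By Bochner's formula and the even Poincar\'e inequality,
\[
\E f^2\ge\E|\nabla Y_f|^2+\E|Y_f|^2\ge3\,\E|Y_f|^2-2|\E[xf]|^2 .
\]
Hence
\[
\E|\nabla g|^2\ge2\,\E\inp{\nabla g}{Y_f}-\E|Y_f|^2\ge2\,\E[gf]-\tfrac13\E f^2-\tfrac23|\E[xf]|^2 .
\]
Take $f=\sum_j3\beta_jx_j/(1+2\sigma_j)+3g^\perp$.
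\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
The field $v$ in \eqref{eq:deficit} is an odd gradient. Write $v=Bx+v^\perp$, with the components of $v^\perp$ orthogonal to linear functions. For every antisymmetric matrix $Q$ we have $|\nabla v|^2=|\nabla(v+Qx)|^2-|Q|^2$. Apply Lemma \ref{lem:odd} to the components of $v+Qx$. The total contribution of $v^\perp$ to \eqref{eq:deficit} is nonnegative, so
\begin{align*}
\delta_A&\ge\sum_{i,j}\Big[\frac{3\sigma_j(B_{ij}+Q_{ij})^2}{1+2\sigma_j}-Q_{ij}^2-\sigma_jB_{ij}^2+2\sigma_j(A_{ij}-B_{ij})^2\Big]\\
&\ge\sum_{i,j}\frac{2\sigma_j(1-\sigma_j)A_{ij}^2+6\sigma_jA_{ij}Q_{ij}-\frac12(4-\sigma_j)Q_{ij}^2}{2+\sigma_j}.
\end{align*}
In the second line we minimized over $B_{ij}$.

Choose $Q_{ij}=\frac23(\sigma_j-\sigma_i)A_{ij}$, and put $s=\sigma_j$, $t=\sigma_i$. The terms $(i,j)$ and $(j,i)$ add up to $A_{ij}^2$ times
\[
\frac{2s(1-s)}{2+s}+\frac{2t(1-t)}{2+t}+\frac{(s-t)^2\big(8-\frac49(8+s+t-st)\big)}{(2+s)(2+t)} .
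\]
Since $s+t-st\le1$, the last numerator is at least $4(s-t)^2$. After this replacement the expression equals
\[
\frac23(s+t-2st)+\frac43\cdot\frac{(s+t+st)(1-s)(1-t)}{(2+s)(2+t)} .
\]
Thus $\delta_A\ge\frac23\sum_{i,j}A_{ij}^2\sigma_j(1-\sigma_i)$, which is \eqref{eq:strong}.

For the last assertion, let $J(R)=\gamma_1([-R,R])$ and $q=J'(3)/J(3)=0.00888\ldots$, and take $W=nq\norm x_\infty$. Under $\mu$, the variable $\norm x_\infty$ has density proportional to $J(R)^{n-1}J'(R)e^{-nqR}$. The concave function $\log J(R)-qR$ has its maximum at $R=3$, where its second derivative is $-q(3+q)$. By Laplace's method, as $n\to\infty$,
\[
\frac{\E W}n\to3q,\qquad\frac{\Var W}n\to\frac q{3+q}.
\]
By symmetry $\Sigma=(1-\eps(\mu)/n)I$. So \eqref{eq:norm} gives
\[
\frac{\Tr(\Sigma(I-\Sigma))}{\delta(\mu)}\longrightarrow\frac{1-3q}{1-(9+3q)^{-1}}=1.094\ldots\qedhere
\]
\end{proof}

\section{The exact bound in the large-variance regime}\label{sec:large}

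\begin{proposition}\label{prop:large}
There are universal constants $\eps_0,c>0$ such that every even $1$-log-concave $\mu$ with $\eps=\eps(\mu)\le\eps_0$ satisfies
\[
\delta(\mu)\ge\Psi(\eps)+c\,\eps\big(\eps-\norm{I-\Sigma}_{op}\big).
\]
\end{proposition}

The proof occupies this section. Suppose that the proposition fails. Then there is a sequence of regular measures, in arbitrary dimensions, with $0<\eps\to0$ and
\begin{equation}\label{eq:contra}
\delta<\Psi(\eps)+o(1)\,\eps\big(\eps-\norm{I-\Sigma}_{op}\big).
\end{equation}
In particular,
\begin{equation}\label{eq:lower}
\eps-\delta\ge\Big(\frac\pi2-1-o(1)\Big)\eps^2 .
\end{equation}
We suppress the index of the sequence and pass to subsequences freely. Estimates involving a fixed parameter such as $R$ are asserted for all sufficiently late terms.

\subsection{A priori estimates}
By \eqref{eq:dilation}, $\eps(\lambda)\le\eps\le\frac14$ for $\lambda\le1$. Theorem \ref{thm:strong} then gives $\lambda\eps'(\lambda)\ge\eps(\lambda)/2$, so $\eps(\lambda)\le\sqrt\lambda\,\eps$. Integrating once more, we get
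\[
e^{-2\eps}\le Z\le1 .
\]
For a unit vector $\theta$, write $x=t\theta+x'$ with $x'\perp\theta$, and let $\nabla'$ be the gradient in $x'$. The marginal potential
\[
W_\theta(t)=-\log\int_{\theta^\perp}e^{-W(t\theta+x')}\,d\gamma(x')
\]
is even, convex and nonnegative, and $W_\theta'(t)=\E[\partial_\theta W\mid t]$. Since $\int e^{-W_\theta}d\gamma_1=Z$, we have $W_\theta(0)\le2\eps$ and $W_\theta(R)\le C_R\eps$.

Let $h(R)$ be the maximum of $W$ on the sphere of radius $R$, attained at $R\theta_R$. The gradient of $W$ at that point is parallel to $\theta_R$, so $W\ge h(R)$ on the tangent hyperplane of the sphere. Therefore
\begin{equation}\label{eq:h}
h(R)\le W_{\theta_R}(R)\le C_R\eps .
\end{equation}
Put $r=\inp{\nabla W}x$. Then $r\ge W\ge0$ and $\E r=\eps$. By convexity,
\begin{equation}\label{eq:convex}
\inp{\nabla W(x)}y\le r(x)-W(x)+W(y),\qquad\text{so}\qquad|\nabla W|\le\frac{r-W+h(R)}R .
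\end{equation}

Let $v=Y_{|x|^2}$ and $w=x-v$. Integration by parts turns \eqref{eq:deficit} and \eqref{eq:HS} into
\begin{align}
\eps-\delta&=2\,\E\inp{\nabla W}w-\norm w^2-\cW(v,v),\label{eq:energy}\\
(w,y)&=\E\inp{\nabla W}y+\cW(v,y),\label{eq:EL}\\
\E[(r-\eps)g]&=\E\inp w{\nabla g}.\label{eq:div}
\end{align}
Taking $g=|\zeta|$ in \eqref{eq:div} gives $\E[r|\zeta|]\le(\eps+\norm w)\norm\zeta$. By \eqref{eq:convex} with $R=4$, it follows that $2\,\E[|\nabla W||w|]\le C\eps\norm w+\frac12\norm w^2$. Since $\eps-\delta\ge0$, \eqref{eq:energy} now yields
\begin{equation}\label{eq:apriori}
\norm w^2+\cW(v,v)\le C\eps^2,\qquad\E\big[(r+|\nabla W|)|\zeta|\big]\le C\eps\norm\zeta\quad(\zeta\in H^1).
\end{equation}

\subsection{Finding the extremal direction}
Choose a unit vector $\theta$ for each measure in the sequence. Along a subsequence, $W_\theta/\eps$ converges locally uniformly to an even convex function $U$. We may also assume that the law of $t$ under the probability measure $r\mu/\eps$ converges vaguely to a measure $\rho$.

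\begin{lemma}\label{lem:profile}
We have $\rho=P\gamma_1$, where $P-U$ is constant and $P(t)/t$ is nonincreasing on $(0,\infty)$. Moreover, $P\ge0$, $\int P\,d\gamma_1\le1$ and $|P'|\le1/m$.
\end{lemma}

\begin{proof}
Let $Y=Y_{\inp x\theta}$. By \eqref{eq:HS},
\[
\norm{Y-\theta}^2+\cW(Y,Y)=1-\inp{\Sigma\theta}\theta\le\eps .
\]
Fix $F\in C_c^\infty(\R)$ and take $y=F(t)Y$ in \eqref{eq:EL}. By \eqref{eq:apriori} and Cauchy--Schwarz,
\[
(w,F\theta)=\E[W_\theta'F]+o(\eps).
\]
Put $g=tF-F'$, so that $\E g=-\E[W_\theta'F]=o(1)$. Integration by parts, \eqref{eq:div} and \eqref{eq:apriori} give
\[
(w,F\theta)=\E\inp w{\nabla g}+\E[\inp w\theta F'\partial_\theta W]=\E[rg]+o(\eps).
\]
Hence $\int g\,d\rho=\int U'F\,d\gamma_1=\int Ug\,d\gamma_1$. Every $g\in C_c^\infty(\R)$ with Gaussian mean zero arises in this way, so $\rho=P\gamma_1$ with $P-U$ constant. Clearly $P\ge0$ and $\int P\,d\gamma_1\le1$.

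Next, let $g(t)=(\eta-|t-t_0|)_+$ be a fixed tent function. After normalization, $g\mu$ is $1$-log-concave, so its covariance is at most $I$. Also $\E[gx']=-\E[g\nabla'W]=O(\eps)$. Therefore
\[
\E[g\,(r-tW_\theta')]=\E[g\inp{\nabla'W}{x'}]=\E[g\,(n-1-|x'|^2)]\ge-\frac{|\E[gx']|^2}{\E g}=o(\eps).
\]
Thus $P\ge tP'$ almost everywhere, and $P(t)/t$ is nonincreasing. By convexity its limit at infinity is $\sup|P'|$. So $P(t)\ge|t|\sup|P'|$, and integration gives $m\sup|P'|\le1$.
\end{proof}

We call $P$ the \emph{profile} of $\theta$. By a diagonal argument we may assume that, for every integer $R\ge1$, the direction $\theta_R$ has a profile $P_R$ and $h(R)/(R\eps)$ has a limit $\lambda_R$. By convexity, $\lambda_R$ is nondecreasing in $R$; call its limit $\lambda_*$. From \eqref{eq:h} and $W_\theta(0)\le2\eps$ we get $R\lambda_R\le2+P_R(R)$. Hence
\begin{equation}\label{eq:PR}
P_R(t)\ge(\lambda_R-2/R)|t|\qquad(|t|\le R),
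\end{equation}
and so $\lambda_*\le1/m$.

\begin{lemma}\label{lem:slope}
We have $\lambda_*=1/m$.
\end{lemma}

\begin{proof}
Fix $R$ and let $\Omega=\{r-W\le\sqrt R\,\eps\}$. By Markov's inequality, $\mu(\Omega^c)\le R^{-1/2}$. Let $N$ be the supremum of the affine functions tangent to $W$ at points of $\Omega$. Then $N$ is even and convex, $0\le N\le W$, and $\nabla N=\nabla W$ on $\Omega$. By \eqref{eq:convex}, $N$ is $b$-Lipschitz with
\[
b=(R^{-1/2}+\lambda_R+o(1))\,\eps\le C\eps .
\]
The constant terms of these affine functions are at least $-\sqrt R\,\eps$, so $\inp{\nabla N}x\le N+\sqrt R\,\eps$. Considering $\Omega$ and $\Omega^c$ separately, we get $0\le\inp{\nabla N}x\le r$.

Since $\E W\le\eps$ and $\gamma\ge Z\mu$, the Gaussian median of $N$ is $O(\eps)$. By the Poincar\'e inequality, so is $\norm N_{L^2(\gamma)}$. Also $\int(1-e^{-W})^2d\gamma\le1-Z\le2\eps$. Thus
\[
\int\inp{\nabla N}x\,d\gamma\le\int re^{-W}d\gamma+\int(N+\sqrt R\,\eps)(1-e^{-W})\,d\gamma\le\eps+C_R\eps^{3/2}.
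\]

By \eqref{eq:convex}, $|\nabla W-\nabla N|\le r/R+C\eps1_{\Omega^c}$. So \eqref{eq:apriori} gives $\E[|\nabla W-\nabla N||w|]\le CR^{-1/4}\eps^2$. Lemma \ref{lem:transfer}, with $a=0$ and $p=|\nabla W|$, gives
\[
\E\inp{\nabla N}w\le Z^{-1/2}(\Var_\gamma N)^{1/2}\norm w+C\eps^3 .
\]
Inserting these bounds in \eqref{eq:energy} and using Lemma \ref{lem:kahane}, we obtain
\[
\frac{\eps-\delta}{\eps^2}\le\frac{\Var_\gamma N}{Z\eps^2}+CR^{-1/4}+o(1)\le\Big(\frac\pi2-1\Big)m\lambda_R+CR^{-1/4}+o(1).
\]
Compare this with \eqref{eq:lower} and let $R\to\infty$.
\end{proof}

Let $\chi(t)=\int_0^{|t|}\min(\tau,1)\,d\tau$. Rotate each measure so that $\theta=e_1$ minimizes $\E\chi(\inp x\theta)$ over the unit sphere. From now on $x=(t,x')$ with $t=x_1$. By minimality,
\begin{equation}\label{eq:critical}
\E[\chi'(t)\,x']=0 .
\end{equation}
Choose $a$ so that $\eps_a=1-\E t^2$, and put
\begin{gather*}
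\xi=\partial_1W-a\sgn t,\qquad\bar\xi=\E[\xi\mid t]=W_{e_1}'-a\sgn t,\\
s_1=\E|t\bar\xi|,\qquad s_2=\eps-\eps_a\ge0,\qquad s=s_1+s_2 .
\end{gather*}
The number $s$ will serve as the distance from $\mu$ to $\nu_a\otimes\gamma_{n-1}$.

\begin{lemma}\label{lem:close}
We have $a=(1+o(1))\eps/m$ and $s=o(\eps)$.
\end{lemma}

\begin{proof}
Let $F$ be the bounded solution of $tF-F'=\chi-\int\chi\,d\gamma_1$. It is odd, and positive on $(0,\infty)$. For every $\theta$,
\[
\int\chi\,d\gamma_1-\E\chi(\inp x\theta)=\E\big[(W_\theta'F)(\inp x\theta)\big].
\]
If $\theta$ has profile $P$, then the right side divided by $\eps$ tends to $\int P'F\,d\gamma_1$. Here the tails are controlled by $\E[\inp x\theta W_\theta'(\inp x\theta)]=1-\inp{\Sigma\theta}\theta\le\eps$.

Let $P$ be the profile of $e_1$. By the choice of $e_1$, we have $\int P'F\,d\gamma_1\ge\int P_R'F\,d\gamma_1$ for all $R$. By \eqref{eq:PR}, Lemma \ref{lem:slope} and $\int P_R\,d\gamma_1\le1$, the functions $P_R$ tend to $|t|/m$ in $L^1(\gamma_1)$. They are convex, so their derivatives converge almost everywhere as well. Hence $\int P'F\,d\gamma_1\ge m^{-1}\int|F|\,d\gamma_1$. Since $|P'|\le1/m$, this forces $P'=m^{-1}\sgn t$.

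The nonnegative functions $tW_{e_1}'/\eps$ therefore converge to $|t|/m$, whose Gaussian mean is $1$. Their expectations are $\eps_a/\eps\le1$, and the density of $t$ converges pointwise to the Gaussian density. The lemmas of Fatou and Scheff\'e give $\eps_a/\eps\to1$ and $s_1=o(\eps)$.
\end{proof}

\subsection{The linear term}
Let $M(t)=\int_0^\infty e^{-t\tau-\tau^2/2}d\tau$, which satisfies $M'=tM-1$. Let $\omega$ be the odd function with
\[
\omega(t)=a\Big(1-\frac{M(t+a)}{M(a)}\Big)\qquad(t\ge0).
\]
It is strictly concave on $[0,\infty)$, with $|\omega|\le a$ and $0\le\omega'\le Ca$. Write $DF=(t+a\sgn t)F-F'$. For Lipschitz $F$ we have $\int DF\,d\nu_a=0$ and $\E[DF]=-\E[\bar\xi F]$. A direct computation gives
\begin{equation}\label{eq:omega}
D\omega=a|t|-\eps_a,\qquad D(t-\omega)=t^2-1+\eps_a,\qquad D\omega'+\omega=a\sgn t .
\end{equation}
The last identity implies $(\omega e_1,y)=\E[y_1(a\sgn t+\xi\omega')]$ for $y\in H^1$. Put $z=(z_1,z')=w-\omega e_1$. Then \eqref{eq:energy} gives
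\begin{equation}\label{eq:expand}
\eps-\delta\le\mathcal L+2\mathcal R-\norm z^2,
\end{equation}
where
\[
\mathcal L=a\,\E|\omega|+\E[\bar\xi\omega(2-\omega')],\qquad
\mathcal R=\E\big[(1-\omega')\xi z_1+\inp{\nabla'W}{z'}\big].
\]

\begin{lemma}\label{lem:linear}
We have $\mathcal L\le\eps-\Psi(\eps)-c\,\eps s$.
\end{lemma}

\begin{proof}
Put $V(\eps)=\eps-\Psi(\eps)$. By \eqref{eq:norm} and \eqref{eq:omega},
\[
V(\eps_a)=\Var_{\nu_a}(a|t|)=\int a|t|\,D\omega\,d\nu_a=a\int|\omega|\,d\nu_a .
\]
The odd solution $\Theta$ of $D\Theta=|\omega|-\int|\omega|\,d\nu_a$ satisfies $|\Theta|\le Ca\min(|t|,1/|t|)$. So $a\,\E|\omega|=V(\eps_a)-a\,\E[\bar\xi\Theta]$, and
\[
\mathcal L=V(\eps_a)+2\,\E[\bar\xi\omega]+O(a^2s_1).
\]

By the choice of $a$ and \eqref{eq:omega}, $\E[\bar\xi t]=\E[\bar\xi\omega]=O(as_1)$. So the positive and negative parts of $t\bar\xi$ both have expectation $(\frac12+o(1))s_1$. On $(0,\infty)$ the function $\bar\xi$ is nondecreasing, and it changes sign at some point $t_0$. The function $q(t)=\omega(t)/(at)$ is bounded and decreasing there. Let $\varpi$ be the law of $|t|$ under $|t|\mu/\E|t|$. Chebyshev's inequality for monotone functions, applied on each side of $t_0$, gives
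\[
\E[\bar\xi\omega]\le-\frac{as_1}2\Big(\E_\varpi[q\mid t<t_0]-\E_\varpi[q\mid t>t_0]-o(1)\Big).
\]
Whatever $t_0$ is, the difference of conditional means is at least
\[
\min\big(\E_\varpi[q\mid t<1]-\E_\varpi q,\ \E_\varpi q-\E_\varpi[q\mid t>1]\big).
\]
This has a positive limit, since $\varpi$ tends to $te^{-t^2/2}dt$ in total variation and $q$ tends to a strictly decreasing function. Hence $\mathcal L\le V(\eps_a)-c\,\eps s_1$. Finally, $V'\ge c\,\eps$ on $[\eps_a,\eps]$, so $V(\eps_a)\le V(\eps)-c\,\eps s_2$.
\end{proof}

\subsection{The remainder}
Put $\Lambda=\norm z^2+\eps s$. It remains to show that $\mathcal R=o(\Lambda)$. The first step is to show that $s$ controls $W$ itself.

\begin{lemma}\label{lem:affine}
There are numbers $\tilde a=a+O(s)$ and $\beta\ge0$ such that the function $G=W-\tilde a|t|+\beta$ is nonnegative and
\begin{equation}\label{eq:L1}
\E\big[\min(|t|,1)\,(|\xi|+G)\big]\le Cs .
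\end{equation}
Moreover, $G(y)\le C_Rs$ whenever $1\le|y_1|\le R$ and $|y'|\le R$.
\end{lemma}

\begin{proof}
Let $\kappa(t)=\min(t_+,1)$, and let $\E^+$ denote integration against $\mu^+=\kappa\mu/\E\kappa$. Note that $\E\kappa\ge c$. By \eqref{eq:critical} and evenness, $\E^+\nabla'W=-\E^+x'=0$. We have
\[
s_2=\E\inp{\nabla'W}{x'}=2\,\E[\kappa\inp{\nabla'W}{x'}]+\E\big[(1-|t|)_+(n-1-|x'|^2)\big].
\]
The last term is nonnegative, because $(1-|t|)_+\mu$ is proportional to an even $1$-log-concave measure. Therefore
\[
S:=\E^+\inp{\nabla W}{x-\E^+x}=\Cov_{\mu^+}(\bar\xi,t)+\E^+\inp{\nabla'W}{x'}\le Cs .
\]

Let $\ell_x$ be the affine function tangent to $W$ at $x$, and let $\ell=\E^+_x\ell_x$. Then $\ell\le W$, and $\ell(y)=\tilde ay_1-\beta$ with $\tilde a=a+\E^+\bar\xi=a+O(s)$ and $\beta\ge0$. Since $W$ is even, $G\ge0$. Moreover,
\[
\E^+G=\E_x^+\E_y^+\big[W(y)-\ell_x(y)\big]=S,\qquad\text{so}\qquad\E_x^+\E_y^+|\ell_x(y)-\ell(y)|\le2S .
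\]
As $\mu^+\le C\gamma$, every affine function $f$ satisfies $\E^+|f|\ge c|\nabla f|$. So $\E^+|\nabla W-\tilde ae_1|\le Cs$, and \eqref{eq:L1} follows.

For the last claim we may assume $y_1\ge1$. The nonnegative convex function $W-\ell$ is at least $G(y)$ on some half-space with $y$ on its boundary. The intersection $B$ of this half-space with $\{t\ge\frac12\}$ has $\gamma(B)\ge c_R$, and $\mu(B)\ge\gamma(B)-2\eps$. Hence $G(y)\le C_R\E^+G\le C_Rs$.
\end{proof}

We now split $\nabla W-(a\sgn t)e_1$ into a bounded part and an excess, by setting
\[
u=\max\big(-a,\min(a,\partial_1W)\big)-a\sgn t,\qquad p=(|\partial_1W|-a)_++|\nabla'W| .
\]
These satisfy
\[
|u|\le\min(2a,|\xi|),\qquad u\omega\le0,\qquad|\xi-u|+|\nabla'W|=p,\qquad|\nabla W|\le a+p .
\]

\begin{lemma}\label{lem:bounded}
We have
\[
\E[|u||z|]\le C\Lambda+Ca\,\E[(p+G)|z|],\qquad|\E[uz_1]|\le o(\Lambda)+Ca\,\E[(p+G)|z|].
\]
\end{lemma}

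\begin{proof}
Write $u=u_0+u_1+u_2$, where $u_0=u1_{\{|t|\le1/2,\,W\le1\}}$ and $u_1=u1_{\{|t|>1/2\}}$. Wherever $u_2\ne0$ we have $G\ge\frac12$, so $|u_2|\le4aG$.

By \eqref{eq:L1}, $\E|u_1|\le Cs$. Let $\eta=\sqrt{s/a}=o(1)$. The part of $u_1$ on $\{|u_1|\le\eta a\}$ has squared $L^2(\mu)$ norm at most $C\eta as$. The rest has squared norm at most $Cas$ and lives on a set of measure at most $C\eta$. So \eqref{eq:smallset} gives $\E[|u_1||z|]=o(\Lambda)$.

By Lemma \ref{lem:transfer}, it now suffices to prove
\begin{equation}\label{eq:u0}
\norm{\,|u_0|\,}_*\le C\sqrt{as},\qquad\norm{u_0}_*=o(\sqrt{as}).
\end{equation}
We work on lines parallel to $e_1$. Put
\[
b(x')=\int_{-1}^1|t|\,(|\xi|+G)1_{\{W\le1\}}\,dt .
\]
By \eqref{eq:L1}, $\int b\,d\gamma_{n-1}\le Cs$. For every $\tau>0$ we have $\int|u_0|\,dt\le4a\tau+b/\tau$, so $\int|u_0|\,dt\le4\sqrt{ab}$. Let $\norm\zeta_{H^1(\gamma)}=1$. On almost every line,
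\[
\sup_{|t|\le1}\zeta^2\le C\int_{-1}^1(\zeta^2+|\zeta\,\partial_1\zeta|)\,dt .
\]
So for every Borel set $B\subset\R^{n-1}$, Cauchy--Schwarz gives
\begin{equation}\label{eq:lines}
\int_{\R\times B}|u_0\zeta|\,d\gamma\le C\sqrt{as}\,\Big(\int_{\R\times B}\zeta^2\,d\gamma\Big)^{1/4}.
\end{equation}
This proves the first part of \eqref{eq:u0}.

For the second part, fix a large $K$. Call $x'$ \emph{good} if $W(\pm1,x')\le1$ and $b(x')\le Ks$. Since $W_{e_1}(\pm1)\le C\eps$, the other points have Gaussian measure at most $C/K+C\eps$. By \eqref{eq:lines}, and \eqref{eq:smallset} applied to $\gamma$, they contribute at most $C\sqrt{as}\,(\log K)^{-1/4}$ to $|\int u_0\zeta\,d\gamma|$.

On a good line, $W\le1$ for $|t|\le1$. The function $G$ is convex on each half-line, so $G(\pm\frac12,x')\le CKs$. Since $\partial_1W$ is nondecreasing in $t$, comparison with its averages over $\pm[\frac12,1]$ gives $|\xi-u|\le CKs$ for $|t|\le\frac12$. Hence
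\[
\Big|\int u_0\,dt\Big|\le\big|G(\tfrac12,x')-G(-\tfrac12,x')\big|+CKs\le CKs .
\]
By Cauchy--Schwarz we also have $\int|u_0|\sqrt{|t|}\,dt\le2a^{1/4}(Ks)^{3/4}$. The function $f(t)=\zeta(t,x')e^{-t^2/2}$ satisfies $|f(t)-f(0)|\le\sqrt{|t|}\,\norm{f'}_{L^2[-1,1]}$ for $|t|\le1$. So the good lines contribute at most
\[
C\big(Ks+a^{1/4}(Ks)^{3/4}\big)=o(\sqrt{as}),
\]
because $s=o(a)$. As $K$ is arbitrary, \eqref{eq:u0} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Fix $R\ge3$. Given $x$, we apply the first inequality of \eqref{eq:convex} to a suitable $y$. Let $y'$ have length $R$ and the direction of $\nabla'W(x)$. Let $y_1$ have the sign of $\partial_1W(x)$, with $|y_1|=R$ if $|\partial_1W(x)|>a$ and $|y_1|=1$ otherwise. By Lemma \ref{lem:affine} and the inequality $(a-|\partial_1W|)_+\le|u|$, we obtain
\begin{equation}\label{eq:pointwise}
Rp+G\le r-a|t|+|u|+C_Rs(1+|t|).
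\end{equation}
By \eqref{eq:div} and \eqref{eq:omega}, every $g\in H^1$ satisfies
\[
\E\big[(r-a|t|-\xi\omega-s_2)\,g\big]=\E\inp z{\nabla g}.
\]
Take $g=|z|$, and note that $\xi\omega\le ap$ and $s\norm z=o(\Lambda)$. Multiplying \eqref{eq:pointwise} by $|z|$ and integrating, we get
\[
(R-1)\,\E[p|z|]+\E[G|z|]\le\norm z^2+\E[|u||z|]+o(\Lambda).
\]
The first bound of Lemma \ref{lem:bounded} now gives
\[
(R-2)\,\E[p|z|]+\tfrac12\E[G|z|]\le C\Lambda,
\]
with $C$ independent of $R$. Therefore $\E[p|z|]=o(\Lambda)$, while $\E[G|z|]$ and $\E[|u||z|]$ are $O(\Lambda)$. By the second bound of Lemma \ref{lem:bounded},
\[
|\mathcal R|\le|\E[uz_1]|+Ca\,\E[|u||z|]+\E[p|z|]=o(\Lambda).
\]
Together with \eqref{eq:expand} and Lemma \ref{lem:linear}, this gives $\delta\ge\Psi(\eps)+c\,\eps s$. Since $s\ge s_2\ge\eps-\norm{I-\Sigma}_{op}$, this contradicts \eqref{eq:contra}.
\end{proof}

\section{Adding the directions of small variance}\label{sec:small}

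Taken alone, a direction of small variance $\sigma$ has deficit about $2\sigma$, twice its contribution to $d(\mu)$. The next lemma shows that interaction with the nearly Gaussian directions cannot cancel this surplus.

\begin{lemma}\label{lem:thin}
There is a universal $c>0$ with the following property. Let $(X,Y)\in\R^k\times\R$ have an even $1$-log-concave law, with $\E[YX]=0$ and $\eps:=k-\E|X|^2\le c$. Then
\[
\Cov(|X|^2,Y^2)\le\tfrac18\E Y^2 .
\]
\end{lemma}

\begin{proof}
Rescale $Y$ so that $\E Y^2=1$. The joint density multiplied by $e^{|x|^2/2}$ remains log-concave. Let $f$ be the density of $Y$, and let $b(y)=\E[X\mid Y=y]$. The conditional laws of $X$ are $1$-log-concave, so $\E[|X|^2\mid Y]\le k+|b(Y)|^2$. Hence
\[
\Cov(|X|^2,Y^2)\le\eps+\int y^2|b(y)|^2f(y)\,dy .
\]
It suffices to show that the integral tends to zero along any sequence with $\eps\to0$. We may assume that the laws of $Y$ converge.

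We use two standard facts about even log-concave densities on $\R^2$ with covariance between $\frac12I$ and $I$. They are bounded by $Ce^{-c(|t|+|y|)}$. Also, every sequence of them has a subsequence converging to such a density, pointwise off the boundary of the support of the limit.

Fix $y$, and choose a unit vector $\theta$ with $\inp{b(y)}\theta=|b(y)|$. Let $q$ be the density of $(\inp X\theta,Y)$. Then
\[
f(y)|b(y)|=\int t\,q(t,y)\,dt,\qquad f(y)|b(y)|^j\le Ce^{-c|y|}\quad(j=1,2,3).
\]
By Lemma \ref{lem:split}, every subsequential limit of $q$ is the product of the standard Gaussian density and the limiting density of $Y$. So $f(y)|b(y)|\to0$, unless $y$ is an endpoint of the limiting support. Since $(f|b|^2)^2=f|b|\cdot f|b|^3$, dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorem \ref{thm:strong}, $d(\mu)\le3\delta(\mu)\le3\delta_0$. Let $E$ be the span of the eigenvectors of $\Sigma$ with eigenvalues at least $\frac12$, and let $F=E^\perp$. Let $\mu_E$ be the marginal of $\mu$ on $E$, with covariance $\Sigma_E$. Then $d(\mu)=\eps+d_F$, where $\eps=\eps(\mu_E)$ and $d_F=\E|x_F|^2$. We have
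\[
\delta(\mu)=\delta(\mu_E)+2d_F-\Var|x_F|^2-2\Cov(|x_E|^2,|x_F|^2).
\]
By the equivalence of moments for log-concave measures, $\Var|x_F|^2\le Cd_F^2$. Apply Lemma \ref{lem:thin} to $x_E$ and each coordinate of $x_F$ in an eigenbasis of $\Sigma$. This bounds the covariance term by $d_F/8$. For $\delta_0$ small enough, Proposition \ref{prop:large} and the bound $\Psi'\le1$ on $[0,3\delta_0]$ give
\[
\delta(\mu)\ge\Psi\big(d(\mu)\big)+\tfrac12d_F+c\,\eps\big(\eps-\norm{I-\Sigma_E}_{op}\big).
\]
This proves the inequality. Inverting $\Psi$ near $0$ gives the stated expansion.

Suppose that equality holds. Then $d_F=0$, so $E=\R^n$, and $I-\Sigma$ has rank at most one. Repeated use of Lemma \ref{lem:split} shows that, after a rotation, $\mu=\mu_1\otimes\gamma_{n-1}$. Choose $a$ with $\eps_a=\eps$. Then $\mu_1$ and $\nu_a$ have the same variance and the same deficit, hence the same moments of orders $0$, $2$ and $4$.

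The ratio $d\mu_1/d\nu_a$ is log-concave on $(0,\infty)$. So on this half-line, $\mu_1-\nu_a$ is nonnegative on an interval $(\alpha,\beta)$ and nonpositive outside it. Integrating $(t^2-\alpha^2)(t^2-\beta^2)$, or $t^2-\alpha^2$ if $\beta=\infty$, shows that $\mu_1=\nu_a$. Conversely, $\nu_a\otimes\gamma_{n-1}$ with $\eps_a\le\frac12$ gives equality by the definition of $\Psi$.
\end{proof}

\end{document}
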